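\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem,float,algorithm,algorithmic}
\usepackage{hyperref}
\hypersetup{colorlinks}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\begin{document}

\title{Scenario Sampling and Inapproximability for the\\ A Priori Traveling Salesman Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the a priori traveling salesman problem, one fixes a tour of an $n$-point metric space and later shortcuts it to a random set of active points. The aim is to minimize the expected length. An $O(\log n)$-approximation is known for every distribution, and constant factors are known when points are active independently. It has been open whether a constant factor is possible when the distribution is an explicit list of scenarios.

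We show that it is not, unless $\mathrm{P}=\mathrm{NP}$: the problem is NP-hard to approximate within $\Omega(\log n/\log\log n)$. For scenarios of constant size $s$, we show hardness $s^{1-\epsilon}$, while any tour achieves ratio $s/2$. The proof is a reduction that resembles the \emph{scenario-discarding} form of Sample Average Approximation, which was designed for two-stage supplier algorithms. We start from a hard black-box ordering problem with no geometry, take a sample of nearly linear size, and let the sample itself define the metric.
\end{abstract}

\textit{\textbf{Keywords --- } Traveling salesman problem, stochastic optimization, hardness of approximation.}

\section{Introduction}\label{sec:intro}
A priori optimization goes back to Jaillet \cite{Jaillet} and to Bertsimas, Jaillet and Odoni \cite{BJO}. It is a two-stage model whose second stage is a fixed, simple rule. This paper determines, up to a factor of $O(\log\log n)$, the approximability of its central problem for explicitly listed distributions.

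The input is a set $X$ of $n$ points with a metric $d$, and a distribution $\mathcal D$ over subsets of $X$, called \emph{scenarios}. In \emph{stage-I} we choose an ordering $\tau$ of $X$, the \emph{master tour}. In \emph{stage-II} a scenario $S\sim\mathcal D$ arrives. We visit the points of $S$ in the order given by $\tau$ and return to the first one. Writing $c(\tau,S)$ for the length of this closed tour, the goal is to minimize $\mathbb E_{S\sim\mathcal D}[c(\tau,S)]$. This is the \emph{A Priori Traveling Salesman Problem}, abbreviated \textbf{AP-TSP}. Approximation ratios are measured against the best master tour.

\subparagraph*{The Latency Variant:} In the \emph{A Priori Traveling Repairman Problem}, or \textbf{AP-TRP}, the route starts at a given depot. The \emph{latency} of a point of $S$ is the distance traveled before reaching it, and the cost of $S$ is the sum of these latencies.

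\subparagraph*{Access to the Distribution:} In the \emph{black-box} model, one can only draw samples from $\mathcal D$. In the \emph{polynomial-scenarios} model, also called the scenario model, the input lists the scenarios and their probabilities. We mark the latter with the suffix \textbf{Poly}. An explicit list can be sampled, so lower bounds for it also apply to black boxes.

\subsection{Motivation}
A delivery company may want a driver to follow the same route each day, skipping customers who have placed no order. The natural data for planning that route is the list of orders from past days. This is an instance of \textbf{AP-TSP-Poly}, and the orders in it can be strongly correlated.

When points are active independently, Shmoys and Talwar \cite{ST} and Garg, Gupta, Leonardi and Sankowski \cite{GGLS} gave constant-factor approximations; see \cite{BNPV} for improved constants. For arbitrary distributions, Schalekamp and Shmoys \cite{SS} obtained a randomized $O(\log n)$-approximation from tree embeddings \cite{FRT}. Their algorithm never looks at $\mathcal D$.

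One might hope to do much better with $\mathcal D$ in hand. Van Ee, van Iersel, Janssen and Sitters \cite{EIJS} studied this question. They showed that \textbf{AP-TSP-Poly} is APX-hard. They also gave constant factors when there are constantly many scenarios, when the scenarios are nested, and when each scenario omits constantly many points. The existence of a constant-factor approximation in general remained open. To our knowledge, APX-hardness and $O(\log n)$ were the best bounds known.

\subsection{Our Sampling Scheme and Comparison with Previous Results}
Our main result says that, in the worst case, full knowledge of the distribution is of almost no use to an efficient algorithm.

\begin{theorem}\label{thm:main}
There is a constant $c_0>0$ such that it is NP-hard to approximate \textbf{AP-TSP-Poly} within a factor of $c_0\log n/\log\log n$. This holds even when all listed scenarios are equally likely and have $O(\log^2 n)$ points. The same is true for \textbf{AP-TRP-Poly}.
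\end{theorem}

A factor of $O(\log\log n)$ remains between Theorem~\ref{thm:main} and the algorithm of \cite{SS}, and we do not close it.

Suppose next that every scenario has at most $s$ points, where $s\ge2$. Then $c(\tau,S)$ always lies between $2$ and $s$ times the diameter of $S$, so every master tour is an $(s/2)$-approximation. This is also nearly best possible.

\begin{theorem}\label{thm:size}
For every $\epsilon>0$ and every sufficiently large constant $s$, it is NP-hard to approximate \textbf{AP-TSP-Poly} within a factor of $s^{1-\epsilon}$ on instances whose scenarios have at most $s$ points.
\end{theorem}

Gorodezky, Kleinberg, Shmoys and Spencer \cite{GKSS} proved an $\Omega(\log n)$ lower bound for \emph{universal} TSP; see also \cite{BCK}. There, a master tour is compared with the optimal tour of each separate scenario. They deduced the same bound for deterministic black-box algorithms. These bounds are information-theoretic. They do not address how well one can approximate the best master tour for a known distribution.

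Our approach resembles the \emph{Sample Average Approximation (SAA)} scheme of Brubach, Grammel, Harris, Srinivasan, Tsepenekas and Vullikanti \cite{BGHSTV} for two-stage supplier problems. Their scheme has two ingredients. First, the relevant strategies are confined to a class of only exponential size, so that a nearly linear number of samples represents the whole distribution. Second, a small fraction of troublesome scenarios is discarded. They use these ingredients to carry algorithms from the polynomial-scenarios model to the black-box model. We use similar steps to carry hardness in the opposite direction.

Our scenarios have the form $A\cup B$, for two disjoint \emph{clusters} $A$ and $B$. We first build a black-box distribution for which it is hard to find an order that rarely switches between $A$ and $B$. To turn switches into tour length, we need a metric in which each cluster is small and $A$ is far from $B$. This cannot hold for all clusters of the black box, because they overlap too much. So we sample some clusters and \textbf{define the metric from the sample}. If each point shares a sampled cluster with at most $\Gamma$ others, then most pairs of clusters are at distance $\Omega(\log n/\log\Gamma)$. We discard the scenarios whose clusters are closer. Thus \emph{the sample complexity determines the hardness factor}. A sample of size $n^{1+\Omega(1)}$ would give only a constant by this argument, whereas a nearly linear sample gives Theorem~\ref{thm:main}.

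Section~\ref{sec:gen} presents this scheme, Section~\ref{sec:hard} constructs the hard black-box instance, and Section~\ref{sec:final} combines the two. Appendix~\ref{sec:app} makes the sample deterministic.

\subparagraph*{Remark:} Our presentation of the scheme follows the outline of \cite{BGHSTV}, but uses none of its theorems. In particular, that work discards expensive scenarios, while we discard cheap ones. Several other ingredients are also known. Cutting a master tour into blocks, and counting the blocks met by two distant sets, is the device used for universal TSP in \cite{GKSS,BCK}. Sampling followed by deletion of short connections goes back to Erd\H{o}s \cite{Erdos}, and appears in hardness proofs such as \cite{DKR}. Our hard instance is a derandomized graph product in the style of Alon, Feige, Wigderson and Zuckerman \cite{AFWZ}.

\subsection{Notation and Important Subroutines}
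We write $[k]=\{1,\dots,k\}$, and logarithms are to base $2$. Lists may have repeated entries, which are counted with multiplicity.

We use a standard subroutine Expander$(M,\lambda)$, where $0<\lambda\le1/2$. It returns a regular multigraph on $M$ vertices whose random-walk matrix $W$ has all nontrivial eigenvalues at most $\lambda$ in absolute value. The degree is a power of two, depends only on $\lambda$, and is $(1/\lambda)^{O(1)}$. The running time is polynomial in $M$ and $1/\lambda$. To obtain it, take an explicit constant-degree expander on $M$ vertices \cite[Chapter~21]{AB}, add loops to make the degree a power of two, and take a power of the graph. We need two well-known properties.

\begin{observation}\label{obs:exp}
The graph Expander$(M,\lambda)$ satisfies the following.
\begin{enumerate}[label=(\roman*)]
\item If $|Y|=\delta M>0$, then for all but a $4\lambda^2/\delta$ fraction of the vertices $z$, a random step from $z$ lands in $Y$ with probability at least $\delta/2$.
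\item Let $v_1,\dots,v_r$ be a random walk with a uniform start. If $J\subseteq[r]$ and $|R_j|\le\mu M$ for each $j\in J$, then $\Pr[v_j\in R_j\ \forall j\in J]\le(\mu+\lambda)^{|J|}$.
\end{enumerate}
\end{observation}
\begin{proof}
Use the inner product of the uniform distribution, and let $\Pi$ be the projection onto constant functions. Then $\|W^i-\Pi\|\le\lambda$ for all $i\ge1$. In particular $\|W1_Y-\delta\|^2\le\lambda^2\delta$, and Chebyshev's inequality gives (i).

For (ii), write $J=\{j_1<\dots<j_t\}$, and let $P_j$ be multiplication by $1_{R_j}$. We have $\|P_j\Pi P_{j'}\|\le\mu$. Hence $U_i=P_{j_i}W^{j_{i+1}-j_i}P_{j_{i+1}}$ has norm at most $\mu+\lambda$. The probability in question is $\langle1_{R_{j_1}},U_1\cdots U_{t-1}1_{R_{j_t}}\rangle\le\mu(\mu+\lambda)^{t-1}$.
\end{proof}

The only hardness result we use is the following theorem of Khot. It is used in this form in \cite{MS}.

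\begin{theorem}[\cite{Khot}]\label{thm:khot}
For every sufficiently large constant $q$ there is a constant $\Delta$ such that, given a graph $G=(V,E)$ of maximum degree at most $\Delta$, it is NP-hard to distinguish the following cases:
\begin{itemize}
\item \textup{YES:} $G$ is $q$-colorable.
\item \textup{NO:} every independent set of $G$ has at most $q^{-(\log q)/25}|V|$ vertices.
\end{itemize}
\end{theorem}

\section{From the Black-Box Setting to Polynomial Scenarios}\label{sec:gen}
We begin with an ordering problem that involves no distances.

\begin{definition}\label{def:sep}
A \emph{separation instance} with parameters $(M,r)$ is a triple $\mathfrak I=(X,\mathcal F,\mathcal P)$. Here $X$ is a set of $n$ points, and $\mathcal F$ is a list of $M$-element subsets of $X$, called \emph{fibers}. Every point lies in at most $r$ fibers. Finally, $\mathcal P$ is a nonempty list of pairs $(F,F')$ of disjoint fibers.
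\end{definition}

Fix an integer $p\ge2$ that divides $n$, and a number $\gamma\in(0,1)$. Put $m=32p$. We say that a set $Y$ is \emph{dense} in an $M$-element set $F$ if $|Y\cap F|\ge M/(4p)$.

\begin{definition}\label{def:cases}
The instance $\mathfrak I$ is \emph{$k$-separable} if there is a coloring $\chi:X\to[k]$ with $\chi(F)\cap\chi(F')=\emptyset$ for every $(F,F')\in\mathcal P$.

It is \emph{$(p,\gamma)$-entangled} if every set $Y\subseteq X$ of size $n/p$ is dense in both $F$ and $F'$ for at least a $\gamma$ fraction of the pairs $(F,F')\in\mathcal P$.
\end{definition}

The black-box distribution of $\mathfrak I$ picks a random pair $(F,F')\in\mathcal P$. It then forms a cluster $A$ from $m$ random points of $F$, and a cluster $B$ from $m$ random points of $F'$. Given an order $\tau$, a \emph{switch} is a step of the induced tour on $A\cup B$ with one end in $A$ and the other in $B$. We will see that separable instances have an order with few switches, and entangled instances do not.

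\subsection{Overview of the Sampling Scheme}
We cut each order $\tau$ into $p$ \emph{blocks} of $n/p$ consecutive points. Our lower bound on the number of switches depends only on which clusters meet which blocks. So, from the viewpoint of one fiber and one block, a strategy is just a subset of the fiber. There are only $2^M$ such subsets, and we ask the sample to represent all of them.

\begin{definition}\label{def:sample}
A \emph{generalizing sample of load $L$} is a list $Q$ of at least $M$ nonempty subsets of $[M]$, called clusters, such that:
\begin{enumerate}[label=\textbf{G\arabic*}]
\item\label{g1} Every cluster has at most $m$ points.
\item\label{g2} Every point lies in at most $L$ clusters.
\item\label{g3} Every set that is dense in $[M]$ meets at least half of the clusters.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:random}
Draw $16M$ independent clusters, each consisting of $m$ independent uniform points of $[M]$. With probability at least $1-2/M$, they form a generalizing sample of load $L=96m+\lceil2\log M\rceil$.
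\end{proposition}
\begin{proof}
Property \ref{g1} is immediate. A cluster misses a fixed dense set with probability at most $(1-\frac1{4p})^{32p}<1/4$. By Hoeffding's inequality, more than half of the clusters miss it with probability at most $e^{-2M}$. A union bound over the $2^M$ subsets shows that \ref{g3} fails with probability at most $e^{-M}\le1/M$.

The number of clusters containing a given point is binomial with mean at most $16m\le L/6$. By Chernoff's bound, it exceeds $L$ with probability at most $2^{-L}\le M^{-2}$. So \ref{g2} fails with probability at most $1/M$.
\end{proof}

Proposition~\ref{prop:random} suffices for hardness under randomized reductions. For NP-hardness we use the following version, which is proved in Appendix~\ref{sec:app}.

\begin{proposition}\label{prop:det}
A generalizing sample of load $p^{O(1)}$ can be constructed deterministically in time polynomial in $M$ and $p$.
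\end{proposition}

Algorithm~\ref{alg:saa} converts a generalizing sample into a metric and a list of scenarios.

\begin{algorithm}[H]
\begin{algorithmic}
\REQUIRE A separation instance $(X,\mathcal F,\mathcal P)$, a generalizing sample $Q$, and an integer $D\ge1$.
\FOR{each fiber $F\in\mathcal F$}
\STATE Identify $F$ with $[M]$ arbitrarily, and let $Q_F$ be the resulting copy of $Q$
\ENDFOR
\STATE Form a graph $H$ on $X$, joining two points if they share a cluster of some $Q_F$
\STATE $d(x,y)\gets\min\{D,\operatorname{dist}_H(x,y)\}$ for all $x,y\in X$
\STATE List all \emph{candidates} $(A,B)$, where $(F,F')\in\mathcal P$, $A\in Q_F$ and $B\in Q_{F'}$
\STATE Discard every candidate with $d(x,y)<D$ for some $x\in A$ and $y\in B$
\RETURN $(X,d)$, with one equally likely scenario $A\cup B$ for each remaining candidate
\end{algorithmic}
\caption{Scenario-Discarding Reduction to \textbf{AP-TSP-Poly}}\label{alg:saa}
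\end{algorithm}

The function $d$ is a truncated shortest-path distance, so it is a metric. Points in different components of $H$ are at distance $D$.

\subsection{Analysis of the Sampling Scheme}
Let $L$ be the load of $Q$, and put $\Gamma=rLm$. Throughout this subsection we assume that
\begin{equation}\label{eq:room}
\Gamma^{D+1}\le\gamma M/8.
\end{equation}

\begin{lemma}\label{lem:discard}
Algorithm~\ref{alg:saa} discards at most a $\gamma/8$ fraction of the candidates.
\end{lemma}
\begin{proof}
By \ref{g1} and \ref{g2}, the graph $H$ has maximum degree at most $\Gamma$. Fix $(F,F')\in\mathcal P$ and $A\in Q_F$. The number of points at distance less than $D$ from $A$ is at most $m(1+\Gamma+\dots+\Gamma^{D-1})\le m\Gamma^D$. These points meet at most $Lm\Gamma^D\le\Gamma^{D+1}$ clusters of $Q_{F'}$. Since $Q_{F'}$ has at least $M$ clusters, the claim follows from (\ref{eq:room}).
\end{proof}

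\begin{lemma}\label{lem:yes}
If $\mathfrak I$ is $k$-separable, then some order $\tau$ has $c(\tau,S)\le kD+2m$ for every scenario $S$.
\end{lemma}
\begin{proof}
Sort $X$ by the coloring $\chi$ of Definition~\ref{def:cases}, and consider the closed tour on $S=A\cup B$. At most $k$ of its steps join points of different colors, and each of these has length at most $D$. No color occurs in both $A$ and $B$. So each remaining step stays inside one cluster, and has length $1$. There are at most $2m$ steps in all.
\end{proof}

For an order $\tau$ and a candidate $(A,B)$, let $Z_\tau(A,B)$ be the number of blocks of $\tau$ that meet both $A$ and $B$.

\begin{lemma}\label{lem:no}
Suppose $\mathfrak I$ is $(p,\gamma)$-entangled, and let $\tau$ be any order.
\begin{enumerate}[label=(\roman*)]
\item The average of $Z_\tau$ over the remaining candidates is at least $\gamma p/8$.
\item For each remaining candidate, the path that visits $A\cup B$ in the order $\tau$ has at least $Z_\tau(A,B)$ steps of length $D$.
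\end{enumerate}
\end{lemma}
\begin{proof}
Choose a uniform candidate from the list before discarding, and fix a block $Y$. With probability at least $\gamma$, the block is dense in both $F$ and $F'$. Given the pair $(F,F')$, the clusters $A$ and $B$ are independent and uniform in $Q_F$ and $Q_{F'}$. So by \ref{g3}, the block meets both clusters with probability at least $\gamma/4$. Summing over the blocks gives $\mathbb E[Z_\tau]\ge\gamma p/4$.

We always have $Z_\tau\le p$. By Lemma~\ref{lem:discard}, the discarded candidates therefore contribute at most $\gamma p/8$ to this expectation. The remaining candidates contribute at least $\gamma p/8$, and their average is no smaller than their contribution. This proves (i).

For (ii), note that the path visits the points of $(A\cup B)\cap Y$ consecutively. If $Y$ meets both clusters, the path thus has a switch with both ends in $Y$. Different blocks give different switches. Each switch has length $D$, because the candidate was not discarded.
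\end{proof}

Since $m=32p$, Lemmas~\ref{lem:yes} and~\ref{lem:no} give the following.

\begin{theorem}\label{thm:scheme}
Suppose that (\ref{eq:room}) holds and that $kD\le p$. Then Algorithm~\ref{alg:saa} produces, in polynomial time, an \textbf{AP-TSP-Poly} instance whose scenarios have at most $64p$ points. If $\mathfrak I$ is $k$-separable, its optimum is at most $65p$. If $\mathfrak I$ is $(p,\gamma)$-entangled, its optimum is at least $\gamma pD/8$.
\end{theorem}

\section{A Hard Separation Instance}\label{sec:hard}
We now show that separable and entangled instances are hard to tell apart. \textbf{The ratio $p/k$ must grow while $\gamma$ stays constant}, since $\gamma$ multiplies the gap in Theorem~\ref{thm:scheme}. To achieve this, our points are tuples of $r$ vertices of a graph, and each pair of fibers tests an edge in just one coordinate.

Fix an integer $b\ge2$. Choose a constant $q\ge2$ for which Theorem~\ref{thm:khot} applies and $q^{(\log q)/25}\ge2^{10}q^{4b}$. Let $\Delta$ be the corresponding degree bound, and define the constants
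\[
\alpha=2^{-10}q^{-4b},\qquad\gamma=\alpha/\Delta.
\]
Let $G=(V,E)$ be an instance of Theorem~\ref{thm:khot}; we may assume that $E\ne\emptyset$. In the NO case, every independent set has at most $\alpha|V|$ vertices. For a positive multiple $r$ of $4$, put
\[
k=q^r,\qquad p=k^b.
\]

\begin{algorithm}[H]
\begin{algorithmic}
\STATE Build Expander$(|V|,\alpha)$ on the vertex set $V$, and let $h$ be its degree
\STATE Let $\Omega$ be the set of its $|V|h^{r-1}$ walks with $r-1$ steps, distinguishing parallel edges
\STATE $X\gets\Omega\times[\,p|V|\,]$; for $x\in X$, let $v_j(x)$ be the $j^{\text{th}}$ vertex of its walk
\STATE $F_{j,v}\gets\{x\in X: v_j(x)=v\}$ for all $j\in[r]$ and $v\in V$
\STATE Let $\mathcal F$ list all the sets $F_{j,v}$
\STATE Let $\mathcal P$ list one pair $(F_{j,u},F_{j,v})$ for each $j\in[r]$ and each edge $uv\in E$
\RETURN $\mathfrak I=(X,\mathcal F,\mathcal P)$
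\end{algorithmic}
\caption{Separation Instance for a Graph $G$}\label{alg:product}
\end{algorithm}

The walks use the edges of the expander, while the pairs use the edges of $G$. The degree $h$ is a constant. Because the expander is regular, every fiber has the same size, and
\begin{equation}\label{eq:size}
M=h^{r-1}p|V|,\qquad n=M|V|.
\end{equation}
In particular, $p$ divides $n$. Each point lies in exactly $r$ fibers, and the two fibers of a pair are disjoint. So $\mathfrak I$ is a separation instance with parameters $(M,r)$.

\begin{lemma}\label{lem:colorable}
In the YES case, $\mathfrak I$ is $k$-separable.
\end{lemma}
\begin{proof}
Let $\psi$ be a proper $q$-coloring of $G$, and set $\chi(x)=(\psi(v_1(x)),\dots,\psi(v_r(x)))$. This uses at most $q^r=k$ colors. For an edge $uv$, every color on $F_{j,u}$ differs in coordinate $j$ from every color on $F_{j,v}$.
\end{proof}

For the NO case, we show that a block is too large to be concentrated on few vertices in many coordinates.

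\begin{lemma}\label{lem:spread}
Let $Y\subseteq X$ have size $n/p$, and let $R_j=\{v\in V: Y\text{ is dense in }F_{j,v}\}$. Then $|R_j|>2\alpha|V|$ for at least half of the indices $j\in[r]$.
\end{lemma}
\begin{proof}
Suppose not. Then there is a set $J_0$ of $r/2$ indices with $|R_j|\le2\alpha|V|$. Call a point $x\in X$ \emph{trapped} if $v_j(x)\in R_j$ for at least $r/4$ indices $j\in J_0$.

For any $j$, the definition of density gives
\[
|\{x\in Y: v_j(x)\notin R_j\}|\le|V|\cdot\frac{M}{4p}=\frac{|Y|}{4}.
\]
So for a uniform point $x\in Y$, the expected number of $j\in J_0$ with $v_j(x)\notin R_j$ is at most $r/8$. By Markov's inequality, this number is at most $r/4$ with probability at least $1/2$. Hence at least $n/(2p)$ points are trapped.

On the other hand, a uniform point of $X$ gives a random walk with a uniform start. Apply Observation~\ref{obs:exp}(ii), with $\mu=2\alpha$ and $\lambda=\alpha$, to each subset of $J_0$ of size $r/4$. The fraction of trapped points is then at most
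\[
2^r(3\alpha)^{r/4}\le2^r\bigl(2^{-8}q^{-4b}\bigr)^{r/4}=\frac{2^{-r}}{p}<\frac1{2p},
\]
which is a contradiction.
\end{proof}

\begin{theorem}\label{thm:entangled}
In the NO case, $\mathfrak I$ is $(p,\gamma)$-entangled.
\end{theorem}
\begin{proof}
Let $|Y|=n/p$, and consider an index $j$ with $|R_j|>2\alpha|V|$. Deleting one endpoint of every edge of $G$ inside $R_j$ leaves an independent set, which has at most $\alpha|V|$ vertices. So $R_j$ spans at least $\alpha|V|$ edges. Since $|E|\le\Delta|V|/2$, these form at least a $2\alpha/\Delta$ fraction of $E$. For each such edge $uv$, the set $Y$ is dense in both $F_{j,u}$ and $F_{j,v}$. By Lemma~\ref{lem:spread}, this applies to at least half of the indices $j$, and so to at least an $\alpha/\Delta=\gamma$ fraction of $\mathcal P$.
\end{proof}

\section{Hardness of {\normalfont AP-TSP} and {\normalfont AP-TRP}}\label{sec:final}
The full reduction runs Algorithm~\ref{alg:product}, and then Algorithm~\ref{alg:saa} with the sample of Proposition~\ref{prop:det}. Suppose that (\ref{eq:room}) holds and that $kD\le p$. By Lemma~\ref{lem:colorable} and Theorems~\ref{thm:scheme} and~\ref{thm:entangled}, any approximation ratio smaller than
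\begin{equation}\label{eq:gap}
\frac{\gamma pD/8}{65p}=\frac{\gamma D}{520}
\end{equation}
then distinguishes the two cases of Theorem~\ref{thm:khot}. It remains to choose $b$, $r$ and $D$. We may assume that $|V|$ exceeds any given constant, since smaller graphs can be handled by exhaustive search.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $b=2$, and let $r$ be the least positive multiple of $4$ with $q^r\ge\log|V|$. Then $r=O(\log\log|V|)$, $k=\Theta(\log|V|)$ and $p=k^2$. The quantities $h^{r-1}$, $L$ and $\Gamma$ are all $(\log|V|)^{O(1)}$. By (\ref{eq:size}) we have $|V|\le n\le|V|^3$, and the reduction runs in polynomial time. Set
\[
D=\Bigl\lfloor\frac{\log|V|}{2\log\Gamma}\Bigr\rfloor-1=\Omega\Bigl(\frac{\log n}{\log\log n}\Bigr).
\]
Then $\Gamma^{D+1}\le\sqrt{|V|}\le\gamma M/8$, which is (\ref{eq:room}). Also $D\le\log|V|\le k$, so $kD\le p$. Since $\gamma$ is a constant, the gap (\ref{eq:gap}) is $\Omega(\log n/\log\log n)$. The scenarios have at most $64p=O(\log^2n)$ points.

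For \textbf{AP-TRP-Poly}, add a depot at distance $D$ from every point. In the YES case, the order of Lemma~\ref{lem:yes} gives each active point latency at most $D+65p\le66p$. So every scenario costs at most $64p\cdot66p$.

In the NO case, fix any order $\tau$. By Lemma~\ref{lem:no}(ii), the route has at least $Z_\tau$ steps of length $D$ between active points. The point reached by the $i^{\text{th}}$ such step has latency at least $iD$, so the scenario costs at least $DZ_\tau^2/2$. By Lemma~\ref{lem:no}(i) and convexity, the expected cost is at least $D(\gamma p/8)^2/2$. The gap is $\Omega(\gamma^2D)=\Omega(\log n/\log\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
Choose $b\ge\max\{2,2/\epsilon\}$. This fixes $q$ and $\gamma$, independently of $s$. Let $r$ be the largest multiple of $4$ with $64q^{br}\le s$, which is positive for large $s$. Then scenarios have at most $s$ points, and $p\ge s/(64q^{4b})$.

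Set $D=p/k=p^{1-1/b}$. Both $D$ and $\Gamma$ are bounded by constants, while $M\ge|V|$. So (\ref{eq:room}) holds for large $|V|$. The gap (\ref{eq:gap}) is at least $\gamma p^{1-\epsilon/2}/520$, which exceeds $s^{1-\epsilon}$ for all sufficiently large $s$.
\end{proof}

\subparagraph*{Remark:} Both theorems also hold when the closed tours must pass through a depot. A depot at distance $D$ from every point adds at most $2D\le2p$ to the cost in the YES case, and it makes no tour shorter. The hardness also persists if an algorithm may give up on a $\gamma/16$ fraction of the scenarios, in the spirit of \cite{BGHSTV}. Since $Z_\tau\le p$, those scenarios account for at most half of the bound in Lemma~\ref{lem:no}(i).

\appendix
\section{Standard Samplers in the Context of Our Scheme}\label{sec:app}
We replace the independent draws of Proposition~\ref{prop:random} by a composition of two standard samplers: expander neighborhoods \cite{GW} and pairwise independent sampling \cite{CG}. The first keeps the load small, and the second keeps the cluster size linear in $p$.

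\begin{proof}[Proof of Proposition~\ref{prop:det}]
Build Expander$(M,\frac1{16p})$. By taking a further power if necessary, we may assume that its degree $g$ satisfies $m\le g\le p^{O(1)}$. Since $g$ is a power of two, we can label the edges at each vertex by the elements of the field $\mathbb F_g$. Let $N(z,e)$ be the neighbor of $z$ along the edge labeled $e$. Fix distinct elements $t_1,\dots,t_m\in\mathbb F_g$. For each $z\in[M]$ and $a,a'\in\mathbb F_g$, put the cluster
\[
\{N(z,a+a't_i): i\in[m]\}
\]
in $Q$. This gives $Mg^2\ge M$ nonempty clusters, and \ref{g1} holds.

A point $y$ equals $N(z,e)$ for exactly $g$ pairs $(z,e)$. For each such pair and each $i\in[m]$, exactly $g$ choices of $(a,a')$ satisfy $a+a't_i=e$. So \ref{g2} holds with $L=mg^2=p^{O(1)}$.

For \ref{g3}, let $Y\subseteq[M]$ have size $\delta M$ with $\delta\ge\frac1{4p}$. Call $z$ \emph{good} if $N(z,e)\in Y$ for at least a $\frac1{8p}$ fraction of the labels $e$. By Observation~\ref{obs:exp}(i), the fraction of vertices that are not good is at most $16p/(16p)^2\le1/4$.

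Fix a good $z$, and choose $a,a'$ uniformly. The labels $a+a't_i$ are uniform and pairwise independent. So the number of indices $i$ with $N(z,a+a't_i)\in Y$ has mean $\mu\ge m/(8p)=4$ and variance at most $\mu$. By Chebyshev's inequality, it is zero with probability at most $1/\mu\le1/4$. In total, at most half of the clusters miss $Y$.
\end{proof}

\end{document}
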